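\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{dichotomy}}
\newtheorem*{thmB}{Theorem \ref{main}}
\newtheorem*{thmC}{Theorem \ref{rips}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}
\title{Finitely presented subgroups of direct products of $2$-dimensional right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bridson, Howie, Miller and Short described the finitely presented subgroups of direct products of free groups and solved their membership and conjugacy problems. We determine exactly which $2$-dimensional right-angled Artin groups can replace the free groups in these results: those whose defining graph has no induced cycle of length at least $5$. For such factors, every finitely presented subgroup is virtually a nilpotent extension of a direct product, and both problems are decidable. On the other side, we carry out Rips' construction inside the group of every cycle of length at least $5$. In particular, the direct product of the pentagon group and a free group of rank $2$ has a finitely presented subgroup with undecidable conjugacy problem.
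\end{abstract}
\maketitle

\section{Introduction}

The direct product of two non-abelian free groups has finitely generated subgroups with undecidable membership and conjugacy problems \cite{Mih,Mil71}. None of them is finitely presented, by a theorem of Baumslag and Roseblade \cite{BR}. For any number of free factors, Bridson, Howie, Miller and Short proved that finitely presented subgroups are virtually nilpotent extensions of direct products, and that both problems are decidable for them \cite{BHMS09,BHMS13}.

Direct products of free groups are examples of \emph{right-angled Artin groups} (RAAGs). The RAAG $A_\Gamma$ is generated by the vertices of a finite graph $\Gamma$, subject to the commutation of adjacent vertices. Bridson \cite{Bri} showed that for some RAAG $A$, both problems are undecidable for a finitely presented subgroup of $A\times A$. This left the task of finding the RAAGs for which the positive results survive. Casals-Ruiz and Lopez de Gamiz Zearra established them for $2$-dimensional coherent RAAGs, that is, when $\Gamma$ is a forest, first for two factors \cite{CL20} and then for any number \cite{CL23}.

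For finitely \emph{generated} subgroups, coherence is the dividing line. Coherent RAAGs have decidable membership problem \cite{KWM}, and Kazachkov \cite{Kaz} recently proved the converse by finding a finitely generated free subgroup with undecidable membership problem in $A_{C_n}$, where $C_n$ is a cycle of length $n\geq5$. For finitely \emph{presented} subgroups the line lies elsewhere, as $F_2\times F_2$ shows. We locate it for all RAAGs of dimension at most $2$, that is, for all triangle-free graphs.

\begin{thmA}
Let $\Gamma$ be a finite triangle-free graph and let $A=A_\Gamma$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has no induced cycle of length at least $5$;
\item for all $n$, every finitely presented subgroup of $A^n$ has decidable membership problem;
\item for all $n$, every finitely presented subgroup of $A^n$ has decidable multiple conjugacy problem;
\item every finitely presented subgroup of $A\times A$ has decidable conjugacy problem;
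\item every finitely presented subgroup of $A$ has decidable membership problem.
\end{enumerate}
\end{thmA}

The implication $(5)\Rightarrow(1)$ is Kazachkov's theorem, which is not used anywhere else in this paper. The triangle-free graphs satisfying (1) are called \emph{chordal bipartite}. Besides forests and complete bipartite graphs, they include all ladders and $K_{3,3}$ with one edge removed. Their RAAGs are exactly those of dimension at most $2$ that contain no closed hyperbolic surface group \cite{SDS,Kim}. Most are incoherent and directly indecomposable, and for these $(1)\Rightarrow(5)$ is already new.

The positive results for products come from a structure theorem. A subgroup $S<A_{\Gamma_1}\times\dots\times A_{\Gamma_n}$ is \emph{reduced} if no $\Gamma_i$ is a join, no projection of $S$ to a factor lies in a proper parabolic subgroup, and $S$ meets every factor non-trivially. Every subgroup becomes reduced after shrinking, splitting and discarding factors.

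\begin{thmB}
Let $\Gamma_1,\dots,\Gamma_n$ be chordal bipartite and let $S<A_{\Gamma_1}\times\dots\times A_{\Gamma_n}$ be finitely presented and reduced. Let $G_i$ be the projection of $S$ to $A_{\Gamma_i}$ and let $L_i=S\cap A_{\Gamma_i}$. Then each $G_i$ is finitely presented and each $G_i/L_i$ is virtually nilpotent. In particular, $S$ contains a term of the lower central series of a finite index subgroup of $G_1\times\dots\times G_n$.
\end{thmB}

A single long cycle destroys this picture completely.

\begin{thmC}
Let $n\geq5$ and let $Q$ be a finitely presented group. There are a hyperbolic subgroup $G<A_{C_n}$ and a finitely generated normal subgroup $N\lhd G$ with $G/N\cong Q$.
\end{thmC}

It follows that $A_{C_5}\times F_2$, a RAAG on seven generators, has a finitely presented subgroup with undecidable conjugacy problem. The RAAG in \cite{Bri} comes from a virtual embedding theorem and is not explicit.

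As in \cite{CL20}, the proof of Theorem \ref{main} starts by showing that certain quotients of $S$ are finite unions of double cosets of edge groups. In \cite{CL20} the edge groups are cyclic, and the authors observe that further progress calls for a version of It\^o's theorem \cite{Ito} with cosets. Our edge groups are free, but a bisimplicial edge of $\Gamma$ provides two of them that commute; Kim \cite{Kim} used such edges to exclude surface subgroups. We prove a version of It\^o's theorem for commuting pairs (Theorem \ref{ito}), which makes the quotients virtually solvable. A study of affine actions then makes them virtually nilpotent.

Our algorithms depend on the subgroup, and we make no claim of uniformity. Theorem \ref{rips} applies to every RAAG containing some $A_{C_n}$ with $n\geq 5$, but our positive results use dimension $2$.

\begin{question}
For a RAAG $A$ of arbitrary dimension, are (2) and (3) equivalent to the absence of closed hyperbolic surface subgroups?
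\end{question}

Section \ref{s2} collects properties of chordal bipartite RAAGs, and Section \ref{s3} proves Theorem \ref{rips}. Sections \ref{s4} and \ref{s5} treat affine actions and It\^o's theorem. They are combined in Section \ref{s6} to prove Theorem \ref{main}. Section \ref{s7} contains the algorithms.

\section{The class of chordal bipartite RAAGs}\label{s2}

A graph is chordal bipartite exactly when all its induced cycles have length $4$; it is then bipartite. We write $\lk(v)$ for the set of neighbours of $v$. A \emph{biclique} $\Delta_1*\Delta_2$ is a set of vertices inducing a complete bipartite graph with non-empty sides $\Delta_1,\Delta_2$. An edge $uv$ is \emph{bisimplicial} if $\lk(u)*\lk(v)$ is a biclique. Every chordal bipartite graph with an edge has a bisimplicial edge \cite{GG}. We write $\Gamma-uv$ for $\Gamma$ with this edge deleted and its endpoints kept.

\begin{definition}
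A set $U$ of vertices of a chordal bipartite graph is \emph{admissible} if the graph remains chordal bipartite when a new vertex with link $U$ is added.
\end{definition}

\begin{lemma}\label{graph}
Let $\Gamma$ be chordal bipartite.
\begin{enumerate}
\item The empty set, links of vertices, and intersections of admissible sets are admissible.
\item If $uv$ is bisimplicial, then $\Gamma-uv$ is chordal bipartite.
\item If $U$ is admissible and some edge is disjoint from $U$, then there is a bisimplicial edge $uv$ disjoint from $U$ such that $U$, $\lk_\Gamma(u)$ and $\lk_\Gamma(v)$ are admissible in $\Gamma-uv$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A set $U$ is admissible if and only if every non-trivial induced path meeting $U$ exactly in its ends has length $2$. This holds for links. Equivalently, every induced path with both ends in $U$ alternates between $U$ and its complement. This condition passes to intersections.

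(2) A new induced cycle has $uv$ as its only chord in $\Gamma$, so it is a hexagon $u,a,b,v,c,d$. But $a\in\lk(u)$ is adjacent to $c\in\lk(v)$.

(3) Let $\Gamma^+$ be $\Gamma$ with a new vertex $e$ of link $U$. Choose a maximal connected set $C\ni e$ such that the vertices neither in $C$ nor adjacent to $C$ induce a graph $D$ with an edge. Let $uv$ be bisimplicial in $D$. We claim it is bisimplicial in $\Gamma^+$. Take $x\in\lk(v)\setminus\{u\}$ and $y\in\lk(u)\setminus\{v\}$, not both in $D$. If $x\notin D$ and $y\in D$, then by maximality $x$ is adjacent to an endpoint of $uy$, necessarily $y$. The opposite case is symmetric. If neither lies in $D$ and they are not adjacent, then $y,u,v,x$ and a shortest path through $C$ form an induced cycle of length at least $5$. This proves the claim. The edge $uv$ also remains bisimplicial when a vertex with link $\lk(u)$ or $\lk(v)$ is added to $\Gamma$. Now apply (2) to these three enlarged graphs.
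\end{proof}

A \emph{parabolic} subgroup of $A_\Gamma$ is a conjugate of a subgroup $A_U=\langle U\rangle$, where $U$ is a set of vertices. We use the following standard facts (see \cite{AM}). Roots are unique in $A_\Gamma$, and parabolic subgroups are closed under roots. Each subgroup $H$ lies in a smallest parabolic subgroup, its \emph{parabolic closure}, which is also the parabolic closure of a finitely generated subgroup of $H$. The normaliser of $A_U$ is $A_U\times A_{U^\perp}$, where $U^\perp=\bigcap_{u\in U}\lk(u)$.

From now on $\Gamma$ is triangle-free. Let $X_\Gamma$ be its Salvetti complex. Let $T_v$ be the tree dual to the hyperplanes of $\widetilde X_\Gamma$ labelled $v$; its edge stabilisers are the conjugates of $A_{\lk(v)}$. All our actions on trees are without inversions.

A \emph{$\Gamma$-complex} is a square complex $M$ with a local isometry to $X_\Gamma$. If $M$ is connected, then $\pi_1M<A_\Gamma$ and $\widetilde M$ is a convex subcomplex of $\widetilde X_\Gamma$. Let $M_U$ be the subcomplex of cells all of whose edges have labels in $U$, and put
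\[\pi(U,m)=\pi_1(M_U,m)=\pi_1(M,m)\cap A_U.\]
The two sides of a $v$-hyperplane are components of $M_{\lk(v)}$. \emph{Cutting} along hyperplanes means removing their open carriers, and leaves a locally convex subcomplex. Removing the open squares labelled $uv$ leaves a $(\Gamma-uv)$-complex.

Let $G<A_\Gamma$ be finitely generated. Starting from $\widetilde X_\Gamma$, for each $v$ in turn keep only the part lying over the minimal $G$-subtree of $T_v$, or over one fixed vertex in the current image if $G$ is elliptic. The result is a non-empty convex $G$-invariant subcomplex $Z$. We call $M=G\backslash Z$ a \emph{core} of $G$. It need not be compact, but it has finitely many hyperplanes, and each comes from an edge of a minimal subtree.

\begin{lemma}\label{resolution}
Let a finitely presented group $S$ act on a tree $T$ without a global fixed point. There are a minimal $S$-tree $T'$ with finitely generated edge stabilisers and an equivariant map $T'\to T$ sending edges to edges. If $c$ is hyperbolic on $T$, and $k$ commutes with $c$ and is elliptic on $T$, then $k$ fixes the axis of $c$ in $T'$ pointwise.
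\end{lemma}

\begin{proof}
The first assertion is Dunwoody's construction by tracks \cite{Dun}. For the second, $k$ acts by translation on the axes of $c$ in $T'$ and in $T$, trivially on the latter. If it acts non-trivially on the former, then some $k^ac^b$ with $b\ne0$ is elliptic on $T'$ and hyperbolic on $T$, which is impossible.
\end{proof}

We call $T'$ a \emph{resolution} of $T$. Its image contains the minimal subtree of $T$.

\begin{lemma}\label{products}
Let $G<A_\Gamma$ be finitely presented and let $B\times C$ be a parabolic subgroup defined by a biclique. If $G\cap C\neq1$, then $G\cap B$ is finitely generated. If also $G\cap B\neq1$, then $(G\cap B)\times(G\cap C)$ has finite index in $G\cap(B\times C)$.
\end{lemma}

\begin{proof}
A non-trivial $c\in G\cap C$ is hyperbolic on some $T_x$, and $B$ fixes its axis. In a resolution of the $G$-tree $T_x$, choose an edge of the axis of $c$ that maps to an edge $e$ of the axis in $T_x$. Its stabiliser $E$ is finitely generated and contains $G\cap B$. Both $E$ and $B$ lie in the stabiliser of $e$ in $A_\Gamma$, which is free. So $G\cap B=E\cap B$ is finitely generated, by Howson's theorem. If it is non-trivial, it has finite index in the projection of $G\cap(B\times C)$ to $B$, being a finitely generated normal subgroup of this free group.
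\end{proof}

Thus a core of a finitely presented subgroup has the following property.

\begin{itemize}
\item[(P)] For every biclique $\Delta=\Delta_1*\Delta_2$ and every vertex $m$, if $\pi(\Delta_1,m)$ and $\pi(\Delta_2,m)$ are non-trivial, then their product has finite index in $\pi(\Delta,m)$.
\end{itemize}

Property (P) passes to locally convex subcomplexes, because a convex subcomplex of a product of trees is a product of subtrees. It also survives the removal of all $uv$-squares, because no biclique of $\Gamma-uv$ contains both $u$ and $v$.

Suppose that $uv$ is bisimplicial and let $\Delta=\lk(u)*\lk(v)$. A \emph{block} of $M$ is a component of $M_\Delta$ containing a $uv$-square. Its universal cover is a product of two trees, and it contains every $u$- or $v$-hyperplane dual to one of its edges. For $m$ in the block, these hyperplanes have fundamental groups $\pi(\lk(u),m)$ and $\pi(\lk(v),m)$ respectively. These are commuting normal subgroups of the group of the block.

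\section{Rips' construction and counterexamples in cycle groups}\label{s3}

\begin{theorem}\label{rips}
Let $n\geq5$ and let $Q$ be a finitely presented group. There are a hyperbolic subgroup $G<A_{C_n}$ and a finitely generated normal subgroup $N\lhd G$ with $G/N\cong Q$.
\end{theorem}

As in Wise's version \cite{Wise} of Rips' construction \cite{Rips}, we use a complex of right-angled polygons. The difficulty is to embed its group in a prescribed RAAG. For this we detect the faces by quadratic equations, a device suggested by Behrend's progression-free sets \cite{Beh}.

\begin{proof}
\emph{Step 1: the complex.} Choose a finite symmetric generating set $D\ni1$ of $Q$ for which the relations of length $3$ define $Q$. Let $\Pi$ be the set of $(s_1,\dots,s_n)\in D^n$ with product $1$. Fix primes $d>2|\Pi|$ and $p>\max\{d,n,2|D|\}$. Let $\Theta\subset\F_p^d$ consist of the sums $\epsilon_x+\epsilon_y$ of two distinct standard basis vectors, and put $V_i=\{c\in\F_p^d:\sum_xc_x=2i\}$.

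View $\Theta$ as the edge set of the complete graph on $d$ vertices, which splits into $(d-1)/2$ Hamiltonian cycles. Each cycle has odd length and so is a basis of $\F_p^d$. Hence there is a map $\sigma=(\sigma_1,\dots,\sigma_n)\colon\Theta\to\Pi$ such that, for each element of $\Pi$, the differences of its preimages span $V_0$.

The complex $Y$ has vertices $y_i$, $i\in\Z/n$. For $1\leq i\leq n$, the edges from $y_{i-1}$ to $y_i$ form the set $E_i=D\times V_i$; we say that $(s,c)\in E_i$ has \emph{type} $i$ and \emph{label} $s$. For each $(a,t)\in V_0\times\Theta$ there is an $n$-gonal face, of \emph{pattern} $\sigma(t)$, whose $i$-th edge is $(\sigma_i(t),a+it)$. An edge of type $i$ and label $s$ lies on a face of every pattern with $i$-th entry $s$. Two edges lie on at most one common face, so the links are simple bipartite graphs. With regular right-angled hyperbolic $n$-gons as faces, $Y$ is locally $\mathrm{CAT}(-1)$. Hence $\pi_1Y$ is hyperbolic and torsion-free.

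\emph{Step 2: the normal subgroup.} Let $\mathcal N$ be the subgroupoid of the fundamental groupoid generated by the edges labelled $1$. Its vertex group $N_0$ is finitely generated. Fix $s\in D$. Below, $e,e'$ denote edges labelled $s$, and $f,f'$ denote edges labelled $s^{-1}$.

The faces with labels $s,s^{-1}$ in two given consecutive positions, and $1$ elsewhere, give relations $ef\in\mathcal N$. The bipartite graph formed by these pairs $(e,f)$ is connected, since the differences of the corresponding vectors $t$ span $V_0$. As $ef'=(ef)(e'f)^{-1}(e'f')$, we get $ef\in\mathcal N$ for \emph{all} consecutive $e,f$.

Next let $z$ be an edge labelled $1$. A face with labels $s,1,s^{-1}$ in consecutive positions, and $1$ elsewhere, gives $ezf\in\mathcal N$ for some $e,f$. By the previous paragraph this holds for all $e,f$ for which the path is defined. Therefore $eze'^{-1}=(ezf)(e'f)^{-1}\in\mathcal N$, and so $e\mathcal Ne'^{-1}\subset\mathcal N$ whenever the product is defined. Since $f^{-1}\in\mathcal Ne$, also $f^{-1}\mathcal Nf'\subset\mathcal N$. Thus $N_0$ is normal, and edges with the same label become equal when $\mathcal N$ is collapsed. The faces then impose exactly the relations in $\Pi$, so $\pi_1Y/N_0\cong Q$.

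\emph{Step 3: a finite cover.} Fix a bijection $\kappa\colon D\to\{0,\dots,|D|-1\}\subset\F_p$ with $\kappa(1)=0$. We construct, for each $i\in\Z/n$, a function $\omega_i$ from the edges to a finite $\F_p$-vector space $W_i$, vanishing outside $E_{i-1}\cup E_i\cup E_{i+1}$, such that
\begin{equation}\label{window}
\text{a path $e_1e_2e_3$ of types $i-1,i,i+1$ lies on a face}\iff\omega_i(e_1)+\omega_i(e_2)+\omega_i(e_3)=0.
\end{equation}
Write $e_k=(s_k,c_k)\in E_{\lambda_k}$ with $1\le\lambda_k\le n$, and put $\mu_k=\prod_{l\neq k}(\lambda_k-\lambda_l)^{-1}$. The equation $\sum\mu_kc_k=0$ says that $c_k=a+\lambda_kt$ for some $a,t$, and then $a\in V_0$ and $t\in V_1$. In that case $t=(c_1-c_2)/(\lambda_1-\lambda_2)$, and $q(t)=\sum\mu_kq(c_k)$ for every quadratic form $q$. The path lies on a face if and only if, in addition,
\[t_x^2=t_x\quad(1\le x\le d),\qquad \kappa(s_k)=\sum_{x<x'}\kappa\big(\sigma_{\lambda_k}(\epsilon_x+\epsilon_{x'})\big)\,t_xt_{x'}\quad(k=1,2,3).\]
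After substituting for the linear and quadratic terms in $t$, all these equations take the form $\sum_k\big(\eta_k\kappa(s_k)+g_k(c_k)\big)=0$, with constants $\eta_k$ and functions $g_k$. We use their summands as the coordinates of $\omega_i$. This gives \eqref{window}.

By \eqref{window}, $\omega=(\omega_i)$ is a cocycle. It defines a homomorphism from $\pi_1Y$ to $W=\prod W_i$, whose kernel we call $G$. Suppose that a linear functional $\ell$ on $W$ kills $\omega(N_0)$. Then $\ell\omega$ induces a homomorphism $h\colon Q\to\F_p$. Evaluating on the loops $(s,c)(1,c)^{-1}$ of type $1$ gives $h(s)=\eta\kappa(s)$ for a constant $\eta$. Now $h(s)+h(s^{-1})=0$, while $\kappa(s)+\kappa(s^{-1})\neq0$ for $s\neq1$. So $h=0$. Hence $\omega(N_0)=\omega(\pi_1Y)$, and $G$ maps onto $Q$. The kernel $N=G\cap N_0$ has finite index in $N_0$, so it is finitely generated.

\emph{Step 4: the embedding.} Let $x_i$, $i\in\Z/n$, be the standard generators of $A=A_{C_n}$. Consider its right-angled building. This is the simply connected $n$-gonal complex whose faces are the elements of $A$, whose edges are the cosets of the groups $\langle x_j\rangle$, and whose vertices are the cosets of the groups $\langle x_j,x_{j+1}\rangle$. The commutator subgroup acts freely on it; let $\mathcal Z$ be the quotient. The faces of $\mathcal Z$ are the points of $\Z^n$. An edge of type $j$ is a point with its $j$-th coordinate forgotten, and a vertex of type $j$ is a point with coordinates $j$ and $j+1$ forgotten.

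The cover $\widehat Y$ corresponding to $G$ has vertices $(y_j,w)$ with $w\in W$, and crossing a lift of $e$ adds $\omega(e)$ to $w$. Identify each $W_i$ with a subset of $\Z$. Send $(y_j,w)$ to the vertex of type $j$ of $\mathcal Z$ with coordinates $w_i$, $i\neq j,j+1$. On a face of $\widehat Y$, the coordinate $w_i$ is constant on the vertices of types $j\neq i-1,i$, and these are exactly the vertices that remember it. So this rule extends to a type-preserving combinatorial map $\phi\colon\widehat Y\to\mathcal Z$.

By \eqref{window}, and because two edges lie on at most one face, $\omega_{j-1}$ and $\omega_{j+1}$ are injective on $E_j$. So $\phi$ is an immersion on the $1$-skeleton. Moreover, suppose that a path of types $i-1,i,i+1$ maps to the boundary of a face of $\mathcal Z$. Its endpoints then have the same $i$-th coordinate. By \eqref{window} the path lies on a face of $\widehat Y$, which maps to the given face.

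Suppose that an essential loop in $\widehat Y$ has an image bounding a disc diagram in $\mathcal Z$. Choose the loop and diagram to minimise first the area and then the length. The complex $\mathcal Z$ satisfies $C(5)$--$T(4)$, and its pieces are single edges. Hence the diagram has a spur, or a face with at least $n-2\geq3$ consecutive edges on the boundary path \cite[Theorem 9.4]{MW}. A spur comes from a backtrack in the loop. In the other case the face lifts to $\widehat Y$ along those edges, and we can push the loop across it. Both contradict minimality. So $G$ embeds in $\pi_1\mathcal Z<A$.
\end{proof}

\begin{corollary}\label{bad}
For every $n\geq5$, the group $A_{C_n}\times F_2$ has a finitely presented subgroup with undecidable membership problem and undecidable conjugacy problem.
\end{corollary}

\begin{proof}
We use fibre products, as in \cite{Bri}. Let $Q$ have a finite classifying space and undecidable word problem \cite{CM}, and take $G$ and $N$ from Theorem \ref{rips}. Let $F\to Q$ be an epimorphism from a finitely generated free group that kills a basis element $r$. Since $N$ is finitely generated and $Q$ is of type $F_3$, the fibre product $S<G\times F<A_{C_n}\times F_2$ is finitely presented, by the asymmetric 1-2-3 theorem \cite{BHMS13}. We have $(1,w)\in S$ if and only if $w=1$ in $Q$. Take $1\neq x\in N$. Its centraliser in $G$ is cyclic, and lies in $N$ because $Q$ is torsion-free. So $(x,r)$ and $(x,w^{-1}rw)$ are conjugate in $S$ if and only if $w=1$ in $Q$.
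\end{proof}

\section{Affine actions of subgroups of chordal bipartite RAAGs}\label{s4}

Let $M$ be a connected $\Gamma$-complex. Suppose that $G=\pi_1M$ acts by affine maps on a field $k$, with linear part $\chi\colon G\to k^\times$. Call an element or a subgroup \emph{dead} if it lies in $\ker\chi$, and \emph{live} otherwise. We apply the same words to subspaces through their fundamental groups. A \emph{live pair} consists of live elements $b\in\pi(\Delta_1,m)$ and $c\in\pi(\Delta_2,m)$ for some biclique $\Delta_1*\Delta_2$, up to conjugation. We make two observations.

(a) A live element fixes exactly one point of $k$, and at most one vertex of a tree with dead edge stabilisers. So in either setting, if a live subgroup fixes a point, so does its normaliser. Likewise, a graph of groups with live edge groups fixes a point as soon as each vertex group does.

(b) A live pair is represented by two cyclically reduced loops that span a torus mapping to $M$. If one loop crosses a hyperplane, the other element is conjugate into the group of that hyperplane. As $M$ has dimension $2$, the pair preserves only one flat. So its torus lies in every locally convex subcomplex carrying $G$.

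\begin{proposition}\label{affine}
Let $\Gamma$ be chordal bipartite and let $M$ satisfy {\rm(P)}. Suppose that $\chi(G)$ is non-trivial and torsion-free and that $G$ fixes no point of $k$. Then $G$ acts on a tree without a global fixed point, in such a way that
\begin{enumerate}
\item each edge stabiliser is dead, and is trivial or lies in a parabolic subgroup defined by a biclique;
\item both members of each live pair are elliptic.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on the number of edges of $\Gamma$. If there are none, take the tree $\widetilde M$. Otherwise let $uv$ be bisimplicial and put $\Delta=\lk(u)*\lk(v)$. By (a), it is enough in (2) to show that one member of each live pair is elliptic. By (b), we may replace $M$ by any locally convex subcomplex carrying $G$.

\emph{Step 1: dead hyperplanes.} The tree dual to the dead $u$-hyperplanes satisfies (1), and satisfies (2) by (b). We are done unless $G$ fixes a vertex of it. In that case, replace $M$ by the corresponding component of the cut complex. Do the same for $v$. These replacements do not change the groups of the remaining hyperplanes, so now all $u$- and $v$-hyperplanes are live. By (a), the group of each block fixes a point of $k$.

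\emph{Step 2: dead edge spaces.} Cut $M$ along all $u$- and $v$-hyperplanes contained in blocks, and call the resulting components \emph{outer pieces}. Then $M$ is a graph of spaces whose vertex spaces are the blocks and the outer pieces. The edge spaces are the components of $M_{\Delta\setminus\{u,v\}}$ that lie in blocks. Let $T$ be the Bass--Serre tree. By (b),
\begin{equation}\label{pairs}
\text{each live pair has a member conjugate into a block group, or is a live pair of an outer piece.}
\end{equation}
So collapsing the edges of $T$ with live stabiliser gives a tree satisfying (1) and (2). We are done unless $G$ fixes a vertex of this tree. In that case, replace $M$ by the union of the vertex spaces that belong to this vertex. Every dead edge space is now a whole outer piece, and we omit such pieces from the graph of spaces. All its edge groups are then live. By (a), some live outer piece fixes no point of $k$.

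\emph{Step 3: induction.} Remove the $uv$-squares from $M$ to obtain a $(\Gamma-uv)$-complex $M'$, and pull the affine action back to it. Cut $M'$ along its dead $u$- and $v$-hyperplanes. This leaves the outer pieces intact. Let $R$ be the component containing the outer piece found in Step 2. It satisfies (P) and fixes no point of $k$, so induction gives a tree $T_R$ for $\pi_1R$. The complex $R$ is a graph of spaces with outer pieces as vertex spaces and live hyperplanes as edge spaces. By (a), some live outer piece $O\subset R$ fixes no point of $T_R$.

We claim that every edge space $E\subset O$ of the decomposition in Step 2 is elliptic on $T_R$. Take a vertex $m\in E$. By (P) applied to the block, the product of $\pi(\lk(u)\setminus\{v\},m)$ and $\pi(\lk(v)\setminus\{u\},m)$ has finite index in $\pi_1E$. Since $E$ is live and $\chi(G)$ is torsion-free, one factor is live, say $J=\pi(\lk(u)\setminus\{v\},m)$. Consider the component of $M_{\lk(v)}$ through $m$. Each of its $u$-edges is dual in $M'$ to a hyperplane carrying a conjugate of $J$. So none was cut, and this component lies in $R$. It is live by Step 1. Hence $J$ centralises a member of a live pair of $R$, and $J$ is elliptic on $T_R$ by (a). As $\pi_1E$ normalises $J$, the claim follows.

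We can therefore refine $T$ at $O$ using $T_R$, and then collapse the old edges. The resulting $G$-tree has no global fixed point and satisfies (1). It satisfies (2) by \eqref{pairs}, because a live pair of $O$ is also a live pair of $R$.
\end{proof}

\section{It\^o's theorem in the presence of double cosets}\label{s5}

\begin{theorem}\label{ito}
Let $Q$ have finitely generated subgroups $A_1,A_2,B_1,B_2$ such that $[A_1,A_2]=[B_1,B_2]=1$ and $A_i\backslash Q/B_j$ is finite for all $i,j$. Then $Q$ is virtually solvable.
\end{theorem}

It\^o's computation can be applied to elements that merely lie in a product of two abelian subgroups, as in Sysak's work \cite{Sys}. We find enough such elements by passing to minimal sets, in the manner of Glasner and Weiss \cite{GW}. A \emph{minimal set} of an action on a compact space is a minimal non-empty closed invariant subset. Finitely many translates of any non-empty open subset cover it. We give $2^Q$ the product topology, and write ${}^gx=gxg^{-1}$, $x^g=g^{-1}xg$ and $[x,y]=x^{-1}x^y$.

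\begin{lemma}\label{noether}
Let $A,B<Q$ be finitely generated and virtually nilpotent, with $A\backslash Q/B$ finite.
\begin{enumerate}
\item If $H<Q$ contains a finite index subgroup $A_0$ of $A$, then $A_0\backslash H/(B\cap H)$ is finite. In particular, $H$ is finitely generated.
\item $Q$ has a largest virtually solvable normal subgroup $\Rad(Q)$.
\item If $\Rad(Q)=1$, then every virtually solvable subgroup with finite index normaliser is trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
For $h\in H$ we have $A_0hB\cap H=A_0h(B\cap H)$, which gives (1). For an ascending chain of normal subgroups $N_k$, both $N_kA$ and $N_k\cap A$ stabilise, so $N_k$ does. This gives (2). For (3), let $J$ be such a subgroup, normalised by a normal subgroup $Q_0$ of finite index. The finitely many conjugates of $J\cap Q_0$ generate a virtually solvable normal subgroup, so $J\cap Q_0=1$. Then $Q_0$ centralises the normal closure of $J$, which is therefore virtually abelian, and so trivial.
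\end{proof}

\begin{lemma}\label{abelian}
If $A,B<Q$ are finitely generated and free abelian, $A\backslash Q/B$ is finite, and $\Rad(Q)=1$, then $Q=1$.
\end{lemma}

\begin{proof}
It suffices to show that $A=1$, since $B$ then has finite index. Suppose that $A\cong\Z^r$ with $r>0$. Let $Q$ act on $2^Q$ by left translation. Call $V\subset Q$ \emph{syndetic} if $VF=Q$ for some finite $F$. We use the following fact twice.

\begin{itemize}
\item[$(*)$] If $V_1\cup\dots\cup V_m$ is syndetic, then the orbit closure of some $V_i$ contains a minimal set whose members are syndetic.
\end{itemize}

Indeed, take a minimal set in the orbit closure of the tuple $(V_1,\dots,V_m)$. Some coordinate projection of it differs from $\{\emptyset\}$, and is covered by finitely many translates of $\{V:1\in V\}$.

\emph{Step 1: commuting commutators.} Apply $(*)$ to the double cosets $BgA$. After a translation, we get a syndetic set $R\ni1$ such that every finite subset of $R$ lies in $B'A$ for some conjugate $B'$ of $B$. Put $d(a,g)=a^{-1}\cdot{}^ga$. We claim that, for $a,a'\in A$,
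\begin{equation}\label{local}
g,\ h,\ a'g,\ ah\in R\quad\Longrightarrow\quad d(a,g)\text{ commutes with }d(a',h).
\end{equation}
These four elements lie in some $B'A$. Multiplying $g$ and $h$ on the right by elements of $A$, we may assume that $g,h\in B'$. Put $b=g^{-1}$ and $\bar a=a'^{-1}$, so that $d(a,g)=[a,b]$. By hypothesis $b^{\bar a}=a_1b_1$ and $a^h=b_2a_2$ with $a_i\in A$ and $b_i\in B'$. Then
\[[a,b]^{\bar ah}=[a,b_1]^h=[a_2,b_1]=[a_2,b]^{\bar a}=[a,b]^{h\bar a}.\]
So $[a,b]$ commutes with $\bar ah\bar a^{-1}h^{-1}=d(a',h)$, as claimed.

Let $RF=Q$ with $F$ finite, and let $D\subset A$ be a box of side $l>|F|$. Call $D'\subset D$ \emph{large} if $|D'|>l^{r-1}$. A large set lies in no coset of an infinite index subgroup. For each $g\in Q$, the pigeonhole principle gives $f\in F$ and a large $D'$ with $D'gf^{-1}\subset R$. So the sets $\{g:D'g\subset R\}$, for $D'$ large, have syndetic union. Let $D'$ and a minimal set $\mathcal V$ be given by $(*)$. Choose $a_0\in D'$ and put $\Lambda=D'a_0^{-1}$. Then $1\in\Lambda$, and $A_0=\langle\Lambda\rangle$ has finite index in $A$. For $V\subset Q$ define
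\[P_V=\langle({}^ga)^{-1}\cdot{}^ha:\ g,h\in V,\ a\in\Lambda\rangle,\qquad H_V=\langle{}^gA_0:\ g\in V\rangle.\]
By \eqref{local}, $P_V$ is abelian when $V=\{g:\Lambda g\subset R\}$. This property passes to translates and limits. So $P_V$ is abelian for all $V\in\mathcal V$.

\emph{Step 2: $H_V$ commensurates $P_V$, for $V\in\mathcal V$.} Put $P=P_V$ and let $VF'=Q$ with $F'$ finite. Fix $a\in\Lambda$ and let $x$ be one of the elements ${}^ga$, $g\in V$. All of them lie in $xP$. If $z,z'\in Vf$ for some $f\in F'$, then $w=z'z^{-1}$ conjugates one of these elements to another. So $w(xP)w^{-1}$ meets $xP$. If $w\in P$ this forces $w\in{}^xP$, and if $w\in{}^xP$ it forces $w\in P$. Since the sets $Vf$ cover both $P$ and ${}^xP$, the intersection $P\cap{}^xP$ has index at most $|F'|$ in each.

\emph{Step 3: choice of $V$.} By Lemma \ref{noether}(1), there is a maximal group $H$ among the $H_V$ with $1\in V\in\mathcal V$, and it is finitely generated. So $\mathcal V_H=\{V\in\mathcal V:H_V=H\}$ has non-empty interior. Its translates are the sets $\mathcal V_{{}^gH}$, which are disjoint for distinct conjugates. Hence $H$ has finitely many conjugates, and $\mathcal V_H$ is closed and $H$-invariant. Lemma \ref{noether} shows that $\Rad(H)$ exists and, being characteristic in $H$, is trivial. In particular, every non-trivial conjugacy class of $H$ is infinite. Put $B_0=B\cap H$, choose $V$ in a minimal set for $B_0$ inside $\mathcal V_H$, and put $P=P_V<H$.

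\emph{Step 4: conclusion.} Call a subset of $H$ \emph{bounded} if finitely many left cosets of $P$ cover it. By Step 2, products and inverses of bounded sets are bounded. For $g\in V$, finitely many translates of $\{b\in B_0:bg\in V\}$ cover $B_0$, by the choice of $V$. So the $B_0$-conjugates of ${}^ga$ form a bounded set for each $a\in\Lambda$. These elements generate $H$, so the same is true of every element of $H$. Since $H$ is a finite union of double cosets $B_0hA_0$, every element of $A_0$ has a bounded conjugacy class in $H$.

Let $z\in P$ have a bounded conjugacy class, contained in $z_1P\cup\dots\cup z_mP$ with each $z_i$ conjugate to $z$. Let $J$ be the normal closure of $z$ in $H$. Each $z_i$ lies in an abelian subgroup commensurable with $P$. So a finite index subgroup of $P$ centralises all the $z_i$, and hence centralises $J$. The centre of $J$ is trivial because $\Rad(H)=1$. Thus $J\cap P$ is finite, the class of $z$ is finite, and $z=1$.

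Finally, let $a\in A_0$. Every element of its normal closure in $H$ has a bounded class, so this normal closure meets $P$ trivially. The bounded class of $a$ is therefore finite, and $a=1$. This contradicts $r>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ito}]
The group $B_2$ acts on $Q/B_1$ by right multiplication, commuting with the action of $Q$. So a finite index subgroup of $B_2$ preserves every $A_1$-orbit and every $A_2$-orbit. For $b,b'$ in this subgroup, write $bB_1=a_1B_1$ and $b'B_1=a_2B_1$ with $a_i\in A_i$. Then
\[bb'B_1=a_1a_2B_1=a_2a_1B_1=b'bB_1.\]
So $[b,b']$ lies in $B_1\cap B_2$, which is central in $B_2$. Thus $B_2$ is virtually nilpotent. By symmetry, so are $A=A_1A_2$ and $B=B_1B_2$. By Lemma \ref{noether} we may pass to the quotient by $\Rad(Q)$. We assume $\Rad(Q)=1$ and show that $Q=1$.

Suppose that $A_1$ has infinite index in $A$. As $A_1$ has finitely many orbits on $Q/B_1$, every subgroup ${}^gA\cap B_1$ is infinite. It depends only on $B_2gA$. So there is a finite set of elements of infinite order that meets every conjugate of $A$.

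Let $\mathcal U$ be a minimal set, for conjugation, in the closure of the set of conjugates of $A$. Each member of $\mathcal U$ is a subgroup with an element of infinite order, and its finitely generated subgroups are conjugate into $A$. By compactness it is virtually nilpotent. Among the finitely generated subgroups of members of $\mathcal U$, choose $E$ of maximal Hirsch length, say $E<J\in\mathcal U$. Two conjugates of $E$ in the same member are commensurable. By minimality, there is a finite set $F$ such that every member contains ${}^fE$ for some $f\in F$. It follows that the commensurator $Q_0$ of $E$ has finite index. For $g\in Q_0$, the member ${}^gJ$ contains some ${}^fE$, and necessarily $f\in Q_0$. So $\bigcap_{g\in Q_0}{}^gJ$ contains the infinite group $\bigcap_{f\in F\cap Q_0}{}^fE$. This contradicts Lemma \ref{noether}(3).

Hence $A_1$ has finite index in $A$, and likewise $A_2$. So the abelian group $A_1\cap A_2$ has finite index in $A$. By symmetry $B$ is also virtually abelian, and Lemma \ref{abelian} applies.
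\end{proof}

\section{Main result}\label{s6}

\begin{theorem}\label{main}
Let $\Gamma_1,\dots,\Gamma_n$ be chordal bipartite and let $S<A_{\Gamma_1}\times\dots\times A_{\Gamma_n}$ be finitely presented and reduced. Let $G_i$ be the projection of $S$ to $A_{\Gamma_i}$ and let $L_i=S\cap A_{\Gamma_i}$. Then each $G_i$ is finitely presented and each $G_i/L_i$ is virtually nilpotent. In particular, $S$ contains a term of the lower central series of a finite index subgroup of $G_1\times\dots\times G_n$.
\end{theorem}

Let $K_i$ be the kernel of $S\to G_i$, and put $K_J=\bigcap_{j\in J}K_j$. Call a $G_i$-tree \emph{good} if it has no global fixed point and each edge stabiliser lies in a proper parabolic subgroup. We regard it also as an $S$-tree. The next lemma is a form of Miller's argument \cite{Mil02} that, unlike the one in \cite{CL20}, needs no separability.

\begin{lemma}\label{double}
Let $T_i'$ be a resolution, for $S$, of a good $G_i$-tree. Then $K_i$ acts trivially on $T_i'$. If $T_j'$ is obtained in the same way and $j\neq i$, then $S_e\backslash S/S_{e'}$ is finite for all edges $e$ of $T_i'$ and $e'$ of $T_j'$.
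\end{lemma}

\begin{proof}
The parabolic closure of $L_i$ is non-trivial and is normalised by $G_i$, so its normaliser is $A_{\Gamma_i}$. As $\Gamma_i$ is not a join, this closure is $A_{\Gamma_i}$. So some finitely generated subgroup of $L_i$ fixes no edge of the good tree. If all elements of $L_i$ were elliptic, that subgroup would fix a unique vertex, which would then be fixed by $L_i$ and by $G_i$. Hence $L_i$ contains a hyperbolic element.

This element commutes with $K_i$, so $K_i$ fixes a point of $T_i'$ by Lemma \ref{resolution}. Since $K_i$ is normal and $T_i'$ is minimal, $K_i$ acts trivially. In particular the finitely generated group $S_e$ contains $L_j$. Now $L_j$ is normal and contains an element hyperbolic on $T_j'$, so it acts minimally on $T_j'$. Thus $S_e$ acts minimally, and therefore cocompactly, on $T_j'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: finite presentability.} Take a non-empty side of a bipartition of $\Gamma_i$. The tree dual to all hyperplanes with labels in that side is good and has free vertex stabilisers. By Lemma \ref{double}, $G_i$ acts on its resolution. So $G_i$ is a finite graph of free groups with finitely generated edge groups. Since $G_i$ is finitely generated, so are the vertex groups, and $G_i$ is finitely presented.

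\emph{Step 2: solvability.} Let $M$ be a core of $G_i$. If $M$ has no squares, then $\widetilde M$ is a good tree with trivial edge stabilisers. Otherwise, delete bisimplicial edges from $\Gamma_i$ one at a time, until we reach a bisimplicial edge $uv$ that labels a square of $M$. Then $M$ is a complex over the current graph, so the two hyperplanes through this square have commuting fundamental groups. These groups stabilise edges of the minimal subtrees of the good trees $T_u$ and $T_v$.

In both cases, resolving gives two finitely generated edge stabilisers in $S$ that commute modulo $K_i$. Do the same for $j\neq i$. By Lemma \ref{double} and Theorem \ref{ito}, $S/K_iK_j$ is virtually solvable.

For $j\notin J$ we have $[K_J,K_j]<K_{J\cup\{j\}}$. So $(K_iK_J\cap K_iK_j)/K_iK_{J\cup\{j\}}$ is abelian. By induction, $S/K_iK_J$ is virtually solvable whenever $i\notin J$. When $J$ consists of all indices other than $i$, this group is $G_i/L_i$.

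\emph{Step 3: nilpotence.} Suppose that some $S/K_iK_J$ with $i\notin J$ is not virtually nilpotent, and choose $(i,J)$ with $|J|$ minimal. Fix $j\in J$ and put $J'=J\setminus\{j\}$. Then $Q'=S/K_jK_{J'}$ is virtually nilpotent.

By a theorem of Groves, a finitely generated solvable group that is not virtually nilpotent has a finite index subgroup acting affinely on a field, with image not virtually nilpotent (see \cite[Section 4]{Bre}). Passing to a finite index subgroup of $S$ preserves the hypotheses. It also preserves which of the groups $S/K_aK_I$ are virtually nilpotent. So we may assume that there is an affine action $\rho$ of $S$ on a field $k$, trivial on $K_iK_J$, whose image is not virtually nilpotent. We may further assume that the linear part $\chi$ has torsion-free image and that $Q'$ is nilpotent. Note that $\chi\neq1$, and that $\rho$ is an action of $G_i$ with no fixed point.

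We claim that $\chi$ is also the linear part of an action of $G_j$ with no fixed point. This is clear if $\rho(K_j)=1$. Otherwise, $\rho(K_j)$ and $\rho(K_{J'})$ are commuting normal subgroups of $\rho(S)$, and both are non-trivial, the second by the minimality of $|J|$. As $\rho(S)$ is not abelian, both consist of translations. So $\chi$ factors through $Q'$. The kernel of $G_j\to Q'$ is $N\cong K_{J'}/K_J$, and $\rho$ defines a non-zero element of $H^1(N;k_\chi)^{Q'}$.

Now $H^*(Q';k_\chi)=0$. This follows by induction along a central series with cyclic factors: if a central element acts by a non-trivial scalar the cohomology vanishes, and otherwise we apply the Lyndon--Hochschild--Serre spectral sequence. The five-term exact sequence therefore gives $H^1(G_j;k_\chi)\neq0$, which proves the claim.

By Step 1 and Lemma \ref{products}, cores of $G_i$ and $G_j$ satisfy (P). Proposition \ref{affine} gives a $G_i$-tree and a $G_j$-tree with edge stabilisers in $\ker\chi$. They are good, because neither $\Gamma_i$ nor $\Gamma_j$ is a biclique. By Lemma \ref{double}, $\chi(S)$ is finite. This is a contradiction, since $\chi(S)$ is non-trivial and torsion-free.
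\end{proof}

\section{Algorithmic problems}\label{s7}

We begin with a single factor. To make the induction work, we decide equality of certain double cosets; the membership problem is the case $U=\emptyset$. The restriction on $U$ cannot be dropped, as it is shown in \cite{Kaz} that the conclusion fails when $U$ consists of the two ends of a path on four vertices.

\begin{theorem}\label{membership}
Let $\Gamma$ be chordal bipartite, let $G<A_\Gamma$ be finitely presented and let $U$ be admissible. There is an algorithm that, given $g,h\in A_\Gamma$, decides whether $GgA_U=GhA_U$.
\end{theorem}

\begin{proof}
Let $M=G\backslash Z$ be a core. After conjugating $G$, we may assume that $1\in Z$. Two vertices of a $\Gamma$-complex $M$ are \emph{$U$-connected} if they lie in the same component of $M_U$. For $g,h\in Z$, convexity shows that their images are $U$-connected if and only if $GgA_U=GhA_U$. This relation is recursively enumerable.

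\emph{Step 1: it suffices to decide $U$-connectivity in $M$ for all admissible $U$.} An edge labelled $w$ at a vertex $z\in Z$ lies in $Z$ if and only if its hyperplane crosses $Z$. As $M$ has finitely many hyperplanes, this is decided by testing whether $z$ is $\lk(w)$-connected to one of finitely many fixed vertices. Following a geodesic from $1$, we can therefore decide whether a given vertex lies in $Z$.

So we can compute nearest point projections to $Z$ and to any coset $gA_U$. Projecting $g$ to $Z$ and back gives a closest pair $z\in Z$ and $z\beta\in gA_U$. Let $U'$ be the set of vertices in $U$ adjacent to every letter of a reduced word for $\beta$. It is admissible by Lemma \ref{graph}(1). The closest pairs between two convex subcomplexes form a product, their bridge (see \cite{CFI}). So every closest pair has the form $(za,za\beta)$ with $a\in A_{U'}$. It follows that two cosets of $A_U$ lie in the same $G$-orbit if and only if they give the same $\beta$ and their vertices $z$ are $U'$-connected in $M$.

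\emph{Step 2: connectivity in $M$.} We use induction on the number of edges of $\Gamma$.

Suppose first that every edge of $\Gamma$ meets $U$. Then $\lk(w)\subset U$ for all $w\notin U$. So a component of $M_U$ either equals $M$ or contains a whole side of a hyperplane. Hence $M_U$ has finitely many components. A recursively enumerable equivalence relation with finitely many classes is decidable.

Otherwise, take the bisimplicial edge $uv$ given by Lemma \ref{graph}(3). In each block, by Lemma \ref{products}, either the $u$-hyperplanes or the $v$-hyperplanes have finitely generated fundamental group. Choose such a type in each block, and let $\mathcal W$ consist of the hyperplanes of the chosen types. They are finite in number and pairwise disjoint, and every $uv$-square meets one of them. Cutting along $\mathcal W$ leaves finitely many connected $(\Gamma-uv)$-complexes $M_1,\dots,M_r$. Their fundamental groups are finitely presented, being the vertex groups of a splitting of a finitely presented group over finitely generated free groups (see \cite{GL}). By induction, connectivity in each $M_i$ is decidable for each of the sets $\emptyset$, $U$, $\lk_\Gamma(u)$ and $\lk_\Gamma(v)$.

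Fix a base vertex in each $M_i$. For each $W\in\mathcal W$ fix a dual edge, and paths to its endpoints from the appropriate base vertices. Given a word labelling a path in $M$, we read it letter by letter. We record the current vertex $m$ as an index $i$ and a word labelling a path to $m$ from the base vertex of $M_i$.

Suppose that the next letter is $u^{\pm1}$; the letter $v^{\pm1}$ is treated in the same way, and other letters are simply appended. Each side of a $u$-hyperplane $W\in\mathcal W$ is a component of $M_{\lk_\Gamma(u)}$, and it is not cut. So the next edge is dual to $W$ if and only if $m$ is $\lk_\Gamma(u)$-connected in $M_i$ to the appropriate endpoint of the fixed dual edge. We can test this. If it holds for some $W$, we search for a reduced word in $\lk_\Gamma(u)$ leading from that endpoint to $m$. The same word leads from the other endpoint to the next vertex. If it holds for no $W$, we append the letter.

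Finally, since $u,v\notin U$, two vertices are $U$-connected in $M$ if and only if they lie in the same $M_i$ and are $U$-connected there.
\end{proof}

The \emph{multiple conjugacy problem} asks whether two given tuples of elements are simultaneously conjugate.

\begin{theorem}\label{algorithms}
Every finitely presented subgroup $S$ of a direct product of finitely many chordal bipartite RAAGs has decidable membership problem in that product, and decidable multiple conjugacy problem.
\end{theorem}

\begin{proof}
We may replace a factor by the parabolic closure of the projection of $S$, since membership in a parabolic subgroup is decidable. We may split a factor defined by a join. We may also discard a factor that $S$ meets trivially. Indeed, the projection away from that factor is injective on $S$. To test $g\in S$, we test whether its image lies in the image of $S$, find the unique preimage in $S$ by enumeration, and compare it with $g$. After finitely many such steps $S$ is trivial or reduced.

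Put $D=\prod G_i$ and $L=\prod L_i$, so that $L<S<D$. By Theorem \ref{main}, each $G_i$ is finitely presented and $D/L$ is virtually nilpotent. Theorem \ref{membership} decides whether $g\in D$. If so, it remains to decide whether its image in $D/L$ lies in $S/L$. This is possible because subgroups of finitely generated virtually nilpotent groups are separable.

For conjugacy we follow \cite{BHMS13} and \cite{CL20}. Each $G_i$ is a finitely presented subgroup of the fundamental group of a compact non-positively curved $2$-complex, so it is a $\mathrm{CAT}(0)$ group \cite[II.5.27]{BH}. Choose $D_0$ of finite index in $D$ with $L<D_0$ and $D_0/L$ nilpotent. In a bicombable group such as $D_0$, a subgroup containing a normal subgroup with nilpotent quotient has decidable multiple conjugacy problem \cite[Proposition 7.1]{BHMS13}. This applies to $S\cap D_0$. Since roots are unique in $S$, decidability passes from this finite index subgroup to $S$ \cite[Lemma 7.2]{BHMS13}.
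\end{proof}

\begin{theorem}\label{dichotomy}
Let $\Gamma$ be a finite triangle-free graph and let $A=A_\Gamma$. The following are equivalent:
\begin{enumerate}
\item $\Gamma$ has no induced cycle of length at least $5$;
\item for all $n$, every finitely presented subgroup of $A^n$ has decidable membership problem;
\item for all $n$, every finitely presented subgroup of $A^n$ has decidable multiple conjugacy problem;
\item every finitely presented subgroup of $A\times A$ has decidable conjugacy problem;
\item every finitely presented subgroup of $A$ has decidable membership problem.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{algorithms}, (1) implies all the other statements. If (1) fails, then $A\times A$ contains $A_{C_n}\times F_2$ for some $n\geq5$, so (2), (3) and (4) fail by Corollary \ref{bad}. In that case (5) fails too, because $A_{C_n}$ has a finitely generated free subgroup with undecidable membership problem \cite{Kaz}.
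\end{proof}

\end{document}
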